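\documentclass[a4paper,runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs,url}

\newcommand{\nats}{\mathbb{N}}
\newcommand{\proc}{\mathcal{P}}
\newcommand{\En}{\mathbf{En}_\infty}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\obs}[1]{\langle #1\rangle}
\newcommand{\conj}{{\textstyle\bigwedge}}
\newcommand{\true}{\mathsf{T}}
\newcommand{\expr}{\mathsf{expr}}
\newcommand{\lang}[1]{\mathcal{O}_{#1}}
\newcommand{\unit}[1]{\hat{\mathbf{e}}_{#1}}
\newcommand{\apos}[1]{(#1)_{\mathtt{a}}}
\newcommand{\cpos}[1]{(#1)_{\mathtt{a}}^{\wedge}}
\newcommand{\dpos}[1]{(#1)_{\mathtt{d}}}
\newcommand{\Win}{\mathsf{Win}_{\mathrm{a}}}
\newcommand{\WinMin}{\mathsf{Win}_{\mathrm{a}}^{\min}}

\begin{document}
\title{Energy Budgets as a Grammar:\\ A Short Proof for the Spectroscopy Game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Energy Budgets as a Grammar}
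\institute{}
\maketitle

\begin{abstract}
Bisping's spectroscopy energy game characterizes every behavioral preorder
that is defined by bounding six syntactic measures of Hennessy--Milner
formulas. We give a short, self-contained proof of this theorem. The formulas
that fit a budget obey a two-rule grammar, and the budgets in these rules are
the energy levels after one round of the game. So the attacker wins by
descending a distinguishing formula, and the defender wins by maintaining that
there is none. The argument needs neither strategy formulas nor inverse
updates. It also avoids a normalization step of the original proof that fails
for some budgets.
\end{abstract}

\section{Introduction}

The processes $c.(a+b)$ and $c.a+c.b$ have the same traces, but only the first
keeps both options open after $c$. Hennessy--Milner logic (HML)~\cite{hm} can
say so in more than one way:
\[
  \varphi_1=\obs{c}\conj\{\obs{a}\true,\obs{b}\true\},\qquad
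  \varphi_2=\obs{c}\conj\{\neg\conj\{\neg\obs{a}\true\},\,
                          \neg\conj\{\neg\obs{b}\true\}\}.
\]
The first formula does without negation, and the second without positive
clauses. Restrictions of this kind give rise to the preorders of van
Glabbeek's linear-time--branching-time spectrum~\cite{glabbeek}.

Building on work with Jansen and Nestmann~\cite{bjn}, Bisping~\cite{bisping}
gives each formula a \emph{price} in $\nats^6$ and designs a game in which an
attacker pays for moves out of a six-dimensional \emph{budget}. His main
theorem~\cite[Theorem~1]{bisping} says that the minimal winning budgets
determine all preorders that are defined by a price bound.

The proof in~\cite{bisping} introduces \emph{strategy formulas} through six
inductive rules. Four inductions then connect budgets, prices, and semantics.
Much of the effort comes from a mismatch of direction: prices are computed
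bottom-up with suprema, whereas energies evolve top-down with minima. Later
proofs for the game with silent steps~\cite{bj,afp} retain the strategy
formulas.

\subsubsection{Contributions.}
Instead of computing prices, we only ask \emph{whether a formula fits a given
budget}. This question unfolds top-down, just as the game does.
\begin{itemize}
  \item Subsection~\ref{sec:grammar} shows that the \emph{formulas within a
    budget form a grammar} that matches the rounds of the game. All arithmetic
    of the proof is there.
  \item Subsection~\ref{sec:correctness} \emph{proves the theorem} with one
    induction for the attacker and one invariant for the defender. It covers
    all coordinates and all image-finite systems.
  \item Subsection~\ref{sec:scope}, which the proof does not depend on, gives
    a \emph{counterexample to one lemma of the original proof} and discusses
    infinite branching.
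\end{itemize}
We take definitions from~\cite{bisping}, but the proof uses no outside result.

\section{Distinctions and Their Prices}

This section recalls the logic and the pricing of~\cite{bisping}.

\subsection{Processes and Formulas}

\begin{definition}[Transition system]
A \emph{labeled transition system} has processes $\proc$, actions $\Sigma$,
and steps ${\to}\subseteq\proc\times\Sigma\times\proc$. For $Q\subseteq\proc$,
let $Q\cdot a=\{q'\mid q\step{a}q' \text{ for some } q\in Q\}$. The system is
\emph{image-finite} if every $\{p\}\cdot a$ is finite.
\end{definition}

\noindent
We fix an image-finite system. This includes the finite systems for which
\cite{bisping} sets up its spectrum.

\begin{definition}[HML and distinctions]
A \emph{formula} is an observation $\obs{a}\varphi$ or a conjunction
$\conj\Psi$ of a finite set of clauses. A \emph{clause} is a formula $\varphi$
(positive) or a negated formula $\neg\varphi$ (negative). We write $\true$ for
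$\conj\varnothing$.

A process $p$ satisfies $\obs{a}\varphi$ if some $p'$ with $p\step{a}p'$
satisfies $\varphi$. It satisfies $\conj\Psi$ if it satisfies every clause of
$\Psi$, and $\neg\varphi$ if it does not satisfy $\varphi$. A formula
\emph{distinguishes $p$ from a set $Q$} if $p$ satisfies it and no $q\in Q$
does.
\end{definition}

\subsection{Prices and Coordinates}

Let $\En=(\nats\cup\{\infty\})^6$. Order and suprema are component-wise,
$\unit{i}$ is the $i$-th unit vector, $\infty-1=\infty$, and the maximum of no
numbers is $0$.

\begin{definition}[Prices]\label{def:price}
The \emph{price} $\expr(\cdot)\in\nats^6$ of formulas and clauses is given by
\begin{gather*}
  \expr(\obs{a}\varphi)=\expr(\varphi)+\unit{1},\qquad
  \expr(\neg\varphi)=\expr(\varphi)+\unit{6},\\
  \expr(\conj\Psi)=\sup\Bigl(
    \bigl\{(0,\,1+\max_{\psi\in\Psi}\expr_2(\psi),\,d_3,\,d_4,\,d_5,\,0)\bigr\}
    \cup\{\expr(\psi)\mid\psi\in\Psi\}\Bigr).
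\end{gather*}
Call $\expr_1$ the \emph{depth}. Above, $d_3$ is the maximal depth of the
positive clauses of $\Psi$, $d_4$ is their maximal depth after one deepest
positive clause has been set aside, and $d_5$ is the maximal depth of the
negative clauses.
\end{definition}

\begin{definition}[Coordinates]\label{def:coordinate}
Let $\lang{e}$ be the set of formulas $\varphi$ with $\expr(\varphi)\le e$. It
is empty if $e$ has a negative component. A notion of equivalence $X$ has
\emph{coordinate} $e_X\in\En$ if its preorder $p\preceq_X q$ holds exactly
when no formula in $\lang{e_X}$ distinguishes $p$ from $\{q\}$.
\end{definition}

\begin{example}
The formulas of the introduction have the incomparable prices
$\expr(\varphi_1)=(2,2,1,1,0,0)$ and $\expr(\varphi_2)=(2,3,0,0,1,2)$. Neither
is below $(\infty,2,0,0,1,1)$, the coordinate that~\cite{bisping} assigns to
failures.
\end{example}

\noindent
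The theorem concerns arbitrary coordinates. Which coordinate belongs to which
classical notion is a separate matter~\cite[Proposition~1]{bisping} and plays
no role below.

\section{The Game and Its Correctness}

We first group the moves of the game into rounds. Then we show that a round
takes a formula apart by one level.

\subsection{The Spectroscopy Energy Game in Rounds}

\begin{definition}[Spectroscopy energy game~\cite{bisping}]\label{def:game}
For $p,q\in\proc$ and $Q,Q_*\subseteq\proc$, the attacker owns the positions
$\apos{p,Q}$ and $\cpos{p,q}$, and the defender owns $\dpos{p,Q,Q_*}$. A play
starts with a budget in $\En$ as its energy $e$. The owner of the current
position picks one of the following moves, which changes $e$ as listed.
\begin{center}\small
\begin{tabular}{@{}l@{\quad}l@{\quad}l@{\quad}l@{}}
\toprule
name & move & condition & update\\
\midrule
observation & $\apos{p,Q}\rightarrowtail\apos{p',Q\cdot a}$
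  & $p\step{a}p'$ & $e_1\gets e_1-1$\\
challenge & $\apos{p,Q}\rightarrowtail\dpos{p,Q\setminus Q_*,Q_*}$
  & $Q_*\subseteq Q$ & $e_2\gets e_2-1$\\
revival & $\dpos{p,Q,Q_*}\rightarrowtail\apos{p,Q_*}$
  & $Q_*\ne\varnothing$ & $e_1\gets\min(e_1,e_3)$\\
answer & $\dpos{p,Q,Q_*}\rightarrowtail\cpos{p,q}$
  & $q\in Q$ & $e_4\gets\min(e_3,e_4)$\\
positive decision & $\cpos{p,q}\rightarrowtail\apos{p,\{q\}}$
  & & $e_1\gets\min(e_1,e_4)$\\
negative decision & $\cpos{p,q}\rightarrowtail\apos{q,\{p\}}$
  & $p\ne q$ & $e_1\gets\min(e_1,e_5)$,\\
 & & & $e_6\gets e_6-1$\\
\bottomrule
\end{tabular}
\end{center}
The attacker wins a play if it reaches a defender position without moves and
no energy component has become negative. The defender wins all other plays,
including the infinite ones.

$\Win(g)$ is the set of budgets in $\nats^6$ with which the attacker has a
winning strategy from position $g$, and $\WinMin(g)$ is the set of its minimal
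elements.
\end{definition}

\noindent
A \emph{configuration} $(p,Q,e)$ stands for the position $\apos{p,Q}$ at
energy $e$, with $Q$ finite. By image-finiteness, the sets stay finite during
play. A \emph{round} leads from $(p,Q,e)$ to the next configuration, along one
of four routes:
\begin{center}
\begin{tabular}{@{}l@{\qquad}l@{}}
observation & $(p',\,Q\cdot a,\,e-\unit{1})$,\\
challenge $Q_*$, revival & $(p,\,Q_*,\,e^*)$,\\
challenge $Q_*$, answer $q\in Q\setminus Q_*$, positive decision
  & $(p,\,\{q\},\,e^+)$,\\
challenge $Q_*$, answer $q\in Q\setminus Q_*$, negative decision
  & $(q,\,\{p\},\,e^-)$.
\end{tabular}
\end{center}
Composing the updates along these routes gives
\[
\begin{array}{lllllll}
e^* &=(\min(e_1,e_3),     &\ e_2-1, &\ e_3, &\ e_4,           &\ e_5, &\ e_6),\\
e^+ &=(\min(e_1,e_3,e_4), &\ e_2-1, &\ e_3, &\ \min(e_3,e_4), &\ e_5, &\ e_6),\\
e^- &=(\min(e_1,e_5),     &\ e_2-1, &\ e_3, &\ \min(e_3,e_4), &\ e_5, &\ e_6-1).
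\end{array}
\]

\subsection{Reading Budgets as a Grammar}\label{sec:grammar}

Given $e$, call a clause \emph{cheap} if it is a formula in $\lang{e^+}$ or
the negation of a formula in $\lang{e^-}$.

\begin{lemma}[Budget grammar]\label{lem:grammar}
For every $e\in\En$:
\begin{enumerate}
  \item $\obs{a}\varphi\in\lang{e}$ iff $\varphi\in\lang{e-\unit{1}}$.
  \item $\conj\Psi\in\lang{e}$ iff $e_2\ge1$ and all clauses of $\Psi$ are
    cheap, with the possible exception of one formula in $\lang{e^*}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item~1 is immediate from Definition~\ref{def:price}. By the same definition,
$\expr(\conj\Psi)\le e$ holds iff $e_2\ge1$, every clause has price at most
$e-\unit{2}$, and
\begin{itemize}
  \item all positive clauses have depth at most $e_3$ (that is, $d_3\le e_3$),
  \item all but at most one of them have depth at most $e_4$ ($d_4\le e_4$),
  \item all negative clauses have depth at most $e_5$ ($d_5\le e_5$).
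\end{itemize}
Depth is the first price component, so each depth bound can be merged into the
first component of $e-\unit{2}$. Removing a negation subtracts $\unit{6}$. The
resulting bounds are $e^*$ for the exceptional positive clause, $e^+$ for the
other positive clauses, and $e^-$ for the formulas under a negation, except
that the last two have $e_4$ as fourth component instead of $\min(e_3,e_4)$.
This makes no difference, because $d_4\le d_3$ and hence, inductively,
$\expr_4(\varphi)\le\expr_3(\varphi)$ for all $\varphi$. \qed
\end{proof}

\subsection{Correctness: Keeping or Denying a Witness}\label{sec:correctness}

A \emph{witness} for a configuration $(p,Q,e)$ is a formula in $\lang{e}$ that
distinguishes $p$ from $Q$.

\begin{lemma}[Witnesses decide the game]\label{lem:witness}
Let $e\in\En$. If $(p,Q,e)$ has a witness, the attacker wins from it.
Otherwise, the defender wins.
\end{lemma}

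\begin{proof}
\emph{Attacker.} We use induction on the witness $\varphi$, for all
configurations at once. It suffices for the attacker to play a round that wins
outright or ends in a configuration witnessed by a proper subformula. The new
energy then bounds a price, so it is non-negative.
\begin{itemize}
  \item If $\varphi=\obs{a}\varphi'$, the attacker observes a step
    $p\step{a}p'$ where $p'$ satisfies $\varphi'$. No process in $Q\cdot a$
    satisfies $\varphi'$. By Lemma~\ref{lem:grammar}, $\varphi'$ witnesses
    $(p',Q\cdot a,e-\unit{1})$.
  \item If $\varphi=\conj\Psi$, then $e_2\ge1$, and the attacker challenges
    with
    \[ Q_*=\{q\in Q\mid q \text{ satisfies all cheap clauses of } \Psi\}. \]
    If the defender has no move, the attacker has won.

    After a revival, $Q_*$ is nonempty and its members violate $\varphi$. So
    they all violate the one exceptional clause allowed by
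    Lemma~\ref{lem:grammar}, which therefore witnesses $(p,Q_*,e^*)$.

    After an answer $q\notin Q_*$, some cheap clause is true at $p$ and false
    at $q$; in particular, $p\ne q$. If this clause is a formula $\varphi'$,
    then $\varphi'$ witnesses $(p,\{q\},e^+)$. If it is $\neg\varphi'$, then
    $\varphi'$ witnesses $(q,\{p\},e^-)$. The attacker decides accordingly.
\end{itemize}

\noindent
\emph{Defender.} Let $(p,Q,e)$ have no witness. We show that the defender can
get through the round without being stuck and so that the next configuration
has no witness either. Repeating this wins every play.
\begin{itemize}
  \item After an observation, a witness $\varphi'$ for
    $(p',Q\cdot a,e-\unit{1})$ would yield the witness $\obs{a}\varphi'$ for
    $(p,Q,e)$ by Lemma~\ref{lem:grammar}. So there is none.
  \item After a challenge $Q_*$, we may assume $e_2\ge1$, or the attacker has
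    already lost. Suppose the defender has no move that rules out a witness
    for the next configuration. Then, for each $q\in Q\setminus Q_*$, one of
    $(p,\{q\},e^+)$ and $(q,\{p\},e^-)$ has a witness. This gives a cheap
    clause that is true at $p$ and false at $q$. If $Q_*\ne\varnothing$, there
    is also a witness for $(p,Q_*,e^*)$. The conjunction of these finitely
    many clauses distinguishes $p$ from $Q$, and it lies in $\lang{e}$ by
    Lemma~\ref{lem:grammar}. So $(p,Q,e)$ has a witness, a contradiction. \qed
\end{itemize}
\end{proof}

\begin{theorem}[Correctness, {\cite[Theorem~1]{bisping}}]\label{thm:main}
Let $X$ have coordinate $e_X$. Then $p\preceq_X q$ iff no
$e\in\WinMin(\apos{p,\{q\}})$ satisfies $e\le e_X$.
\end{theorem}

\begin{proof}
If $p\not\preceq_X q$, some $\varphi\in\lang{e_X}$ distinguishes $p$ from
$\{q\}$. By Lemma~\ref{lem:witness}, the attacker wins with budget
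$\expr(\varphi)\le e_X$. Among the finitely many winning budgets at or below
$\expr(\varphi)$, one is minimal.

Conversely, if the attacker wins with some $e\le e_X$, the defender does not.
By Lemma~\ref{lem:witness}, $(p,\{q\},e)$ has a witness. It lies in
$\lang{e}\subseteq\lang{e_X}$, so $p\not\preceq_X q$. \qed
\end{proof}

\noindent
Admitting infinite components in $\Win$ would not change the minimal budgets
in the theorem, since every winning budget lies above the finite price of a
witness.

\subsection{Two Remarks on Scope}\label{sec:scope}

\begin{remark}[Nested conjunctions matter]
The strategy formulas of~\cite{bisping} admit only observations and negated
observations as clauses. Lemma~3 there claims that every winning budget has
such a formula. Its proof assumes that the attacker can merge consecutive
conjunctions, but merging can exceed the budget.

Consider the configuration $(a+b,\{a,b\},e)$ with $e=(1,3,0,0,1,2)$. The
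attacker wins, because the conjunction inside $\varphi_2$ is a witness. Yet no
witness has the restricted shape. An observation of depth~$1$ that holds for
$a+b$ also holds for $a$ or for $b$. A conjunction cannot have an observation
as a positive clause, since $e_3=0$. A negated observation of depth~$1$ that
holds for $a+b$ holds for both $a$ and $b$. As strategy formulas are
witnesses~\cite[Lemmas~2 and~4]{bisping}, this budget has none.

So that lemma fails as printed in the arXiv version. The theorem stands,
because HML itself allows nested conjunctions, and our proof never normalizes
them.
\end{remark}

\begin{remark}[Infinite branching]
Image-finiteness serves only to make the defender's conjunction finite. If we
admit conjunctions of any width, as long as their price is finite, the same
arguments prove both lemmas for finite budgets on arbitrary systems and
arbitrary sets $Q$. This is all that the proof of Theorem~\ref{thm:main} uses.

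With finite conjunctions, some hypothesis on the system is necessary. Let
$u=\sum_{n\in\nats}b_n$ and $v_k=\sum_{n\ne k}b_n$, and let $q=\sum_k a.v_k$
and $p=q+a.u$. A finite formula mentions only finitely many $b_n$, so it has
the same truth value at $u$ as at some $v_k$. Hence $p$ and $q$ satisfy the
same formulas. But the attacker wins from $(p,\{q\},(2,2,1,1,0,0))$: move to
$u$, challenge with $\varnothing$, meet the answer $v_k$ by a positive
decision and the observation $b_k$, and challenge once more.
\end{remark}

\section{Conclusion and Related Work}

The spectroscopy energy game is correct because its rounds are the productions
of a grammar for the languages $\lang{e}$. Once this is stated
(Lemma~\ref{lem:grammar}), each player's strategy takes two cases. Determinacy
and upward closure of winning budgets at the positions $\apos{p,Q}$ follow
from Lemma~\ref{lem:witness} and need not be proved first. We have not
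revisited the reduced ``clever'' game or the algorithm of~\cite{bisping}.

The closest work is the original proof~\cite{bisping}, to which the game, the
prices, and the theorem belong. Our attacker follows a formula as in its
Lemma~5, but without inverse updates. Our defender's invariant replaces its
strategy formulas and its Lemmas~2--4, though the conjunction we assemble is
essentially the one a strategy formula would contain.

Bisping and Jansen~\cite{bj} prove the counterpart for a game with silent
steps. Their statement ranges over sets $Q$ and extended budgets, and
Lemma~\ref{lem:witness} adopts this form. Their proof combines upward closure,
a mutual induction over six claims, and two lemmas on strategy formulas; Barthel
et al.~\cite{afp} formalize it in Isabelle/HOL. That game is richer than the
one treated here, and we do not claim to reprove their result. Bisping's
dissertation~\cite{thesis} also treats spectroscopy games, but we have not
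been able to compare with its text.

Lemke and Bisping~\cite{galois} show that energy updates can be undone through
Galois connections, and use this to compute winning budgets.
Lemma~\ref{lem:grammar} has the same flavor, with formula constructors on one
side and updates on the other.

The remaining ideas are classical. Conjoining one distinguishing formula per
opponent goes back to Hennessy and Milner~\cite{hm}. Maintaining
indistinguishability is the usual defender strategy in
Ehrenfeucht--Fra\"iss\'e and bisimulation games~\cite{stirling}. Games on sets
of structures whose moves mirror the connectives of a separating formula are
known from Adler and Immerman~\cite{ai} and, for modal logic with an explicit
resource, from Hella and Vilander~\cite{hv}. Our contribution is to show that,
with the budget grammar in place, these standard arguments suffice for the
spectroscopy game.

\begin{thebibliography}{11}

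\bibitem{ai}
Adler, M., Immerman, N.: An $n!$ lower bound on formula size.
ACM Trans. Comput. Log. \textbf{4}(3), 296--314 (2003)

\bibitem{afp}
Barthel, L.A., H\"ubner, L.M., Lemke, C., Mattes, K.P.P., Mollenkopf, L.,
Bisping, B.: The weak spectroscopy game to characterize behavioral
equivalences. Archive of Formal Proofs (2025)

\bibitem{bisping}
Bisping, B.: Process equivalence problems as energy games. In: CAV 2023.
Springer (2023). Numbering refers to the full version, arXiv:2303.08904

\bibitem{thesis}
Bisping, B.: Generalized Equivalence Checking of Concurrent Programs.
Ph.D. thesis, Technische Universit\"at Berlin (2025)

\bibitem{bj}
Bisping, B., Jansen, D.N.: One energy game for the spectrum between branching
bisimilarity and weak trace semantics. In: EXPRESS/SOS 2024. EPTCS, vol.~412,
pp. 71--88 (2024). Proofs in arXiv:2305.17671

\bibitem{bjn}
Bisping, B., Jansen, D.N., Nestmann, U.: Deciding all behavioral equivalences
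at once: A game for linear-time--branching-time spectroscopy.
Log. Methods Comput. Sci. \textbf{18}(3), 19:1--19:33 (2022)

\bibitem{glabbeek}
van Glabbeek, R.J.: The linear time--branching time spectrum. In: CONCUR 1990.
LNCS, vol.~458, pp. 278--297. Springer (1990)

\bibitem{hv}
Hella, L., Vilander, M.: Formula size games for modal logic and
$\mu$-calculus. J. Log. Comput. \textbf{29}(8) (2019). arXiv:1912.08715

\bibitem{hm}
Hennessy, M., Milner, R.: Algebraic laws for nondeterminism and concurrency.
J. ACM \textbf{32}(1), 137--161 (1985)

\bibitem{galois}
Lemke, C., Bisping, B.: Galois energy games: To solve all kinds of
quantitative reachability problems. arXiv:2505.14691 (2025)

\bibitem{stirling}
Stirling, C.: Modal and Temporal Properties of Processes. Springer (2001)

\end{thebibliography}
\end{document}
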